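# Counting gapped repeats by doubling windows

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a half-page proof that a word of length $n$ has at most $\lceil 8\alpha\rceil n$ maximal $\alpha$-gapped repeats. It uses only the inequality $(a+b)^2\le 2a^2+2b^2$ and a telescoping sum. Unlike earlier proofs, it needs no theorem on runs, no periodicity lemma and no case analysis. A short further calculation gives $3.2\,\alpha(n+1)$ for integer $\alpha$, where the best previous bound was about $12.43\,\alpha n$. We also give a short $O(\alpha n)$-time algorithm that lists the repeats. All the main results of Kolpakov, Podolskiy, Posypkin and Khrapov on gapped repeats and subrepetitions follow.

## 1. Introduction

### Definitions

Let $w=w[1]\cdots w[n]$ be a word and let $\alpha\ge1$ be real. All intervals are intervals of integers. For $p\ge 1$ put
$$M_p=\{x : 1\le x\le n-p,\ w[x]=w[x+p]\}.$$

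A **repeat** is a triple $(i,p,c)$ such that $[i,i+c)$ is a maximal nonempty interval contained in $M_p$. It describes two equal factors of length $c$, the *arms*, which start at $i$ and $i+p$ and cannot be extended to equal factors on either side. Its *period* is $p$, and its *span* is the fragment of $w$ occupying $[i,i+p+c)$.

An **$\alpha$-repeat** is a repeat with $p\le\alpha c$. The *maximal $\alpha$-gapped repeats* of [1] are exactly the $\alpha$-repeats with $c<p$. We also allow the arms to touch or overlap, which only strengthens the results.

The *exponent* of a fragment is its length divided by its least period. Consider fragments that cannot be extended in either direction while keeping their least period. Those of exponent at least $2$ are the *runs*. For $0<\delta<1$, those of exponent at least $1+\delta$ and less than $2$ are the *maximal $\delta$-subrepetitions*.

### Previous results

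Kolpakov, Podolskiy, Posypkin and Khrapov [1] proved the following.

- A word has $O(\alpha^2n)$ maximal $\alpha$-gapped repeats, and hence $O(n/\delta^2)$ maximal $\delta$-subrepetitions.
- Over a constant alphabet, the former can be listed in $O(\alpha^2n)$ time and the latter in $O(n\delta^{-2}\log\log n)$ time. General alphabets cost an extra $O(n\log n)$.
- The subrepetitions can also be listed in $O(n\log n+n\delta^{-2}\log(1/\delta))$ expected time.

Crochemore, Kolpakov and Kucherov [2] improved the count to $O(\alpha n)$, which is the optimal order. Gawrychowski, I, Inenaga, Köppl and Manea [3] proved the bound $18\alpha n$. I and Köppl [4] refined it to $3(\pi^2/6+5/2)\alpha n\approx12.43\,\alpha n$, which is still the latest bound quoted in 2026 [5].

All these proofs classify repeats by the periodicity of their arms. They count the periodic ones using the theorem that the exponents of all runs sum to $O(n)$ [8, 9], and the others by a geometric packing argument. The simplest version I know is that of [3]. It combines the theorem on runs, a lemma charging periodic repeats to runs, a packing lemma, and a four-case analysis of overlapping arms.

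Algorithms running in $O(\alpha n)$ time are given in [2, 6] for constant alphabets and in [3] for integer alphabets. Those in [2, 3] treat short arms, long arms and periodic arms by separate procedures. Kolpakov [7] lists the maximal $\delta$-subrepetitions in $O(n\delta^{-1}\log(1/\delta))$ time.

### Results

**Theorem 1.** Every word of length $n$ has at most $\lceil8\alpha\rceil n$ $\alpha$-repeats.

Section 3 sharpens this to $\frac25\lceil 8\alpha\rceil(n+1)$.

For the algorithms we use the word RAM and assume that the letters lie in $[1,n]$. Renaming the letters achieves this in $O(n)$ time for a constant or polynomially bounded integer alphabet, and in $O(n\log n)$ time for a general ordered alphabet.

**Theorem 2.** All $\alpha$-repeats can be listed deterministically in $O(\alpha n)$ time.

**Theorem 3.** There are at most $\lceil 8/\delta\rceil n$ maximal $\delta$-subrepetitions. They can be listed deterministically in $O(n\delta^{-1}\log\log n)$ time.

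These theorems imply every result of [1] listed above. For the last of them, note that $2\delta^{-1}\log\log n\le\delta^{-2}+(\log\log n)^2$. So Theorem 3 gives worst-case time $O(n\log n+n\delta^{-2})$, which is within the bound of [1] for every $\delta$.

**What is new.** The main contribution is the proof of Theorem 1, which cites nothing and treats all repeats alike. The improved constant and the algorithm for Theorem 2 are also new. The order $O(\alpha n)$ in these two theorems was already known. Theorem 3 uses a variant of the filtering step of [1] and is included for completeness.

## 2. Proof of Theorem 1

Let $\operatorname{lcp}(x,y)$ be the length of the longest common prefix of $w[x..n]$ and $w[y..n]$. A repeat $(i,p,c)$ **owns** the $c$ pairs $(x,x+p)$ with $i\le x<i+c$. Two facts are immediate from the definition of a repeat.

- A pair $x<y$ with $w[x]=w[y]$ has exactly one owner.
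- The pairs owned by $(i,p,c)$ satisfy $\operatorname{lcp}(x,x+p)=i+c-x$, so their lcp values are $1,2,\dots,c$.

A *$D$-window* is an interval of $D$ consecutive integers. It may extend outside $[1,n]$. Let $T(m,D)$ be the number of triples $(I,x,y)$ in which $I$ is a $D$-window, $x,y\in I$ are positions of $w$, and $\operatorname{lcp}(x,y)\ge m$. The pair $(x,y)$ is ordered, and $x=y$ is allowed.

**Step 1: doubling the window.** Let $N_u(I)$ be the number of occurrences of the word $u$ in $w$ that start in $I$. Then
$$T(m,D)=\sum_{|I|=D}\ \sum_{|u|=m}N_u(I)^2 .$$
If a $2D$-window $I$ has halves $I'$ and $I''$, then $N_u(I)^2\le 2N_u(I')^2+2N_u(I'')^2$. Every $D$-window is a half of exactly two $2D$-windows. Therefore
$$T(m,2D)\le 4\,T(m,D). \tag{1}$$

**Step 2: doubling the match length.** Put $d=\lceil8\alpha\rceil$. For $\ell=1,2,4,\dots$, let $R_\ell$ be the number of $\alpha$-repeats with $2\ell\le c+1<4\ell$. Every $\alpha$-repeat is counted for exactly one $\ell$.

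Such a repeat owns $\ell$ pairs with $\ell\le\operatorname{lcp}<2\ell$. Taking both orders gives $2\ell$ ordered pairs. Since $p\le\alpha c<4\alpha\ell\le d\ell/2$, each of them lies in $d\ell-p\ge d\ell/2$ windows of length $d\ell$. Different repeats own different pairs, so
$$d\ell^2R_\ell\le T(\ell,d\ell)-T(2\ell,d\ell). \tag{2}$$

**Step 3: telescoping.** Let $\Phi(\ell)=T(\ell,d\ell)/(d\ell^2)\ge0$. By (2) and then (1),
$$R_\ell\ \le\ \frac{T(\ell,d\ell)-T(2\ell,d\ell)}{d\ell^2}\ \le\ \Phi(\ell)-\Phi(2\ell). \tag{3}$$
Hence $\sum_\ell R_\ell\le\Phi(1)=T(1,d)/d$. Finally, $T(1,d)\le nd^2$: there are $n$ choices for $x$, then $d$ for $I$, then at most $d$ for $y$. So $\sum_\ell R_\ell\le dn$. ∎

**Remark.** The theorem on runs that the earlier proofs assume is now a consequence. A run with least period $q$ and exponent $e$ is the span of a $1$-repeat of period $kq$ for each integer $1\le k\le e/2$. Since $e\le4\lfloor e/2\rfloor$, Theorem 1 shows that the exponents of all runs sum to at most $32n$. (The sharper bound $3n$ is proved in [9].)

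## 3. A better constant

This section is not needed later. Step 2 used each repeat at only one scale $\ell$. Using it at all scales improves the bound.

**Proposition 4.** Every word of length $n$ has at most $\frac25\lceil8\alpha\rceil(n+1)$ $\alpha$-repeats.

*Proof.* Admit $n+1$ as a position, with the empty suffix. This does not change $T(m,D)$ for $m\ge1$, and $T(0,d)\le(n+1)d^2$. Let the repeat $(i,p,c)$ also own the pair $(i+c,\,i+c+p)$, whose lcp is $0$. Different repeats still own different pairs.

Summing the second inequality of (3) gives
$$\frac{T(0,d)-T(1,d)}{d}+\sum_{\ell}\frac{T(\ell,d\ell)-T(2\ell,d\ell)}{d\ell^2}\ \le\ \frac{T(0,d)}d\ \le\ d(n+1). \tag{4}$$

For $m\ge1$ let $\lambda_m$ be the largest power of two not exceeding $m$, and let $\lambda_0=1$. Write $z_+=\max(z,0)$. An ordered pair at distance $p$ with lcp $m$ contributes $(d\lambda_m-p)_+/(d\lambda_m^2)$ to the left side of (4). An $\alpha$-repeat has $p/d\le c/8$. So its pairs, in both orders, contribute at least $2W(c)$, where
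$$W(c)=\sum_{m=0}^{c}\frac1{\lambda_m}\Bigl(1-\frac{c}{8\lambda_m}\Bigr)_+ .$$
It remains to show that $W(c)\ge5/4$.

If $c\le3$, the terms $m=0,1$ give $2(1-c/8)\ge5/4$.

If $c\ge4$, write $c=\theta\ell$ with $\ell=\lambda_c$ and $1\le\theta<2$. The terms with $\lambda_m=\ell/4$, $\ell/2$ and $\ell$ number at least $\ell/4$, $\ell/2$ and $(\theta-1)\ell$ respectively. Thus
$$W(c)\ge\Bigl(1-\frac\theta2\Bigr)+\Bigl(1-\frac\theta4\Bigr)+(\theta-1)\Bigl(1-\frac\theta8\Bigr)=\frac54+\frac{(\theta-1)(2-\theta)}8\ge\frac54 .\qquad ∎$$

## 4. Proof of Theorem 2

Let $\operatorname{lcs}(x,y)$ be the length of the longest common suffix of $w[1..x-1]$ and $w[1..y-1]$. Besides radix sorting, we use one standard tool.

> **Suffix arrays** [13, 14, 15]. In $O(n)$ time one can compute the lexicographic ranks of all suffixes of $w$ and build a structure that answers lcp and lcs queries in $O(1)$ time.

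The owner of a pair $x<y$ with $w[x]=w[y]$ is
$$\bigl(x-\operatorname{lcs}(x,y),\ \ y-x,\ \ \operatorname{lcs}(x,y)+\operatorname{lcp}(x,y)\bigr),$$
which takes $O(1)$ time to compute. So it suffices to find one pair of each $\alpha$-repeat. We may assume that $\alpha$ is an integer at most $n$, by replacing it with $\min(\lceil\alpha\rceil,n)$ and filtering the output.

### Sampling

There is a *level* for each $t=1,2,4,\dots$. Within a level we write $\ell=t^2$. Level $t$ handles the periods in $P_t$, where
$$P_1=[1,8\alpha)\cap[1,n),\qquad P_t=[2\alpha\ell,\,8\alpha\ell)\cap[1,n)\quad(t>1).$$
These sets partition $[1,n)$. We ignore levels with $P_t$ empty, so $\ell\le n$. An $\alpha$-repeat with period in $P_t$ has $c\ge2\ell-1$.

At level $t$, define the following subsets of $[1,n-\ell+1]$:
$$X=\{x: t\text{ divides }x\},\qquad Y=\{y: (y\bmod \ell)<t\}.$$
They have size $O(n/t)$, so their total size over all levels is $O(n)$. Call $(x,y)\in X\times Y$ an **anchor** if
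$$y-x\in P_t,\qquad \operatorname{lcp}(x,y)\ge\ell,\qquad \operatorname{lcs}(x,y)<\ell. \tag{5}$$

**Lemma 5.** Every repeat owns at most one anchor, and every $\alpha$-repeat owns exactly one. There are at most $64\alpha n$ anchors over all levels.

*Proof.* Take a repeat $(i,p,c)$ and the level with $p\in P_t$. The conditions $t\mid x$ and $((x+p)\bmod\ell)<t$ together are equivalent to
$$x+p\equiv (p\bmod t)\pmod\ell.$$
So exactly one $x\in[i,i+\ell)$ satisfies them. An owned pair has $\operatorname{lcs}(x,x+p)=x-i$, so only this $x$ can give an anchor. For an $\alpha$-repeat it does give one, because $c\ge2\ell-1$ implies $i+c-x\ge\ell$.

The owner of any anchor has $c\ge\ell$ and $p<8\alpha\ell$, so it is an $8\alpha$-repeat. Theorem 1 now bounds the number of anchors. ∎

### Listing the anchors

Say that two positions $z,z'$ have the same *colour* if $z=z'$ or $\operatorname{lcs}(z,z')\ge\ell$. This is an equivalence relation that can be tested in $O(1)$ time. The last condition of (5) says that $x$ and $y$ have different colours. At each level, do the following.

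1. Sort $X\cup Y$ by suffix rank. Using lcp queries on neighbours, assign names $\nu(z)\in[1,n]$ so that $\nu(z)=\nu(z')$ exactly when $\operatorname{lcp}(z,z')\ge\ell$.

2. Sort $Y$ into a list by the key $(\nu(y),y)$. For each $x\in X$, the elements $y$ satisfying the first two conditions of (5) form a contiguous, possibly empty, segment of this list. Find the starts of all these segments by sorting the keys $(\nu(x),\,x+\min P_t)$ and merging them with the list.

3. In one backward pass, give each list entry a pointer to the first later entry of a different colour, or to the end of the list if there is none.

4. For each $x\in X$, walk through its segment. If the current entry $y$ differs in colour from $x$, report $(x,y)$ and move to the next entry. Otherwise follow the pointer. Stop on leaving the segment, which is tested in $O(1)$ time by the first two conditions of (5).

Step 4 skips only entries with the colour of $x$, so it reports exactly the anchors. Every pointer jump is followed by a report or by the end of the walk. A walk therefore costs $O(1)$, plus $O(1)$ for each anchor reported.

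Each sort is done for all levels together, with $t$ as the leading key. It involves $O(n)$ tuples of constant length with entries of magnitude $O(n)$, so radix sorting takes $O(n)$ time. By Lemma 5, all anchors are listed in $O(\alpha n)$ time.

Finally, compute the owner of each anchor and output it if $p\le\alpha c$. By Lemma 5, each $\alpha$-repeat is output exactly once. ∎

## 5. Proof of Theorem 3

Put $\alpha=1/\delta$. By the definitions, the maximal $\delta$-subrepetitions are exactly the spans of the $\alpha$-repeats $(i,p,c)$ for which $c<p$ and $p$ is the least period of the span. Theorem 1 gives the count.

*The span $S$ of an $\alpha$-repeat $(i,p,c)$ has a period less than $p$ if and only if $S$ lies in the span of an $\alpha$-repeat of smaller period.* The "if" direction is clear. Conversely, suppose that $S$ has a period $q<p$. Then $[i,i+p+c-q)\subseteq M_q$. This interval extends to a repeat $(i',q,c')$ whose span contains $S$. It is an $\alpha$-repeat because $c'>c$ and $q<p$.

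Spans of different repeats with the same period are never nested, because their left arms are disjoint. So list the $\alpha$-repeats by Theorem 2 and bucket-sort them by increasing period. We must output those with $c<p$ whose span lies in no earlier span.

Process the repeats in this order, maintaining the inclusion-maximal spans seen so far. Their left ends and their right ends are in the same order. Keep the left ends in a van Emde Boas tree [16], and the corresponding right ends in an array. The tree supports insertion, deletion, predecessor and successor on a subset of $[1,n]$ in $O(\log\log n)$ time, after $O(n\log\log n)$ initialization.

A new span $S$ starting at $i$ lies in an earlier span exactly when it lies in the last stored span that starts at or before $i$. If so, discard $S$. Otherwise, delete the stored spans contained in $S$. These are consecutive, beginning with the first one that starts at or after $i$. Then insert $S$, and output it if $c<p$.

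Each span is inserted and deleted at most once, so there are $O(\alpha n)$ tree operations. The total time is $O(\alpha n\log\log n)$. ∎

## Sources of ideas

Assigning pairs of equal letters to maximal repetitions appears in Kolpakov, Kucherov and Ochem [10], where it gives an $O(n\log n)$ bound for fixed $\delta$. Tracking a sum of squares across scales is in the spirit of the energy-increment method, as in Szemerédi's regularity lemma. The sets $X$ and $Y$ are a form of difference-cover sampling, used for strings by Burkhardt and Kärkkäinen [11]. Skipping list entries with the same left context adapts an idea of Brodal, Lyngsø, Pedersen and Stoye [12]. The containment criterion and the use of van Emde Boas trees in Section 5 are from [1].
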